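\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Weak--strong uniqueness for measure-valued compressible\\
Navier--Stokes flows, without density cut-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, complete proof of the theorem of Feireisl, Gwiazda,
\'Swierczewska-Gwiazda and Wiedemann that strong solutions of the barotropic
Navier--Stokes system are stable among dissipative measure-valued solutions.
The known argument estimates the viscous remainder separately at low,
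intermediate and high densities. We remove this decomposition. Up to a factor,
$(\sqrt s-\sqrt r)^2$ is the Taylor remainder of the square root, so the
elementary lemma that is needed anyway for the pressure also controls the
viscous term, at all densities at once. The usual chain of relative energy
inequalities is replaced by one application of the chain rule. One hypothesis
on the pressure turns out to be unnecessary.
\end{abstract}

\section{The theorem}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, let $T>0$, and put
$Q_\tau=(0,\tau)\times\Omega$. We consider
\begin{equation}\label{NS}
\partial_t\varrho+\Div(\varrho u)=0,\qquad
\partial_t(\varrho u)+\Div(\varrho u\otimes u)+\nabla p(\varrho)=\Div\St(\nabla u),
\qquad u|_{\partial\Omega}=0,
\end{equation}
where
$\St(\nabla u)=\mu(\nabla u+\nabla^t u-\frac23\Div u\,\mathbb I)+\eta\Div u\,\mathbb I$
with $\mu>0$ and $\eta\ge0$. The pressure $p$ and its potential
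$P(s)=s\int_1^s p(y)y^{-2}\,dy$ are assumed to satisfy
\begin{equation}\label{press}
p\in C[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad
p'>0\ \text{on }(0,\infty),\qquad
\liminf_{s\to\infty}\frac{P(s)}{p(s)}>0 .
\end{equation}

Let $\nu_{t,x}$ be a weakly measurable family of probability measures on the
states $(s,v)\in[0,\infty)\times\R^N$, where $s$ stands for density and $v$ for
velocity. We write $\av f=\int f(t,x,s,v)\,d\nu_{t,x}(s,v)$. At $t=0$ the bracket
refers to the prescribed initial family $\nu_{0,x}$. The energy of a state is
$E=\frac12s|v|^2+P(s)$. Lebesgue measure is omitted from integrals.

\begin{definition}[{\cite[Definition 2.1]{FGSW}}]
The pair $(\nu,\D)$ is a \emph{dissipative measure-valued solution} of
\eqref{NS} if $0\le\D\in L^\infty(0,T)$, $u:=\av v\in L^2(0,T;H^1_0(\Omega))$,
and for a.e.\ $\tau\in(0,T)$
\begin{gather}
\Big[\int_\Omega\av s\psi\Big]_0^\tau
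=\int_{Q_\tau}\av{s\,\partial_t\psi+sv\cdot\nabla\psi}
+\int_0^\tau R^C(\nabla\psi),\tag{M1}\label{M1}\\
\begin{aligned}
\Big[\int_\Omega\av{sv}\cdot\varphi\Big]_0^\tau
={}&\int_{Q_\tau}\av{sv\cdot\partial_t\varphi+sv\otimes v:\nabla\varphi+p(s)\Div\varphi}\\
&-\int_{Q_\tau}\St(\nabla u):\nabla\varphi+\int_0^\tau R^M(\nabla\varphi),
\end{aligned}\tag{M2}\label{M2}\\
\Big[\int_\Omega\av E\Big]_0^\tau+\int_{Q_\tau}\St(\nabla u):\nabla u+\D(\tau)\le0,
\tag{M3}\label{M3}\\
\int_{Q_\tau}\av{|v-u|^2}\le c_P\,\D(\tau),\tag{M4}\label{M4}
\end{gather}
for all $\psi,\varphi\in C^1([0,T]\times\overline\Omega)$ with
$\varphi|_{\partial\Omega}=0$. Here
$R^C,R^M\in L^1(0,T;\mathcal M(\overline\Omega))$ satisfy, at almost every time,
\[
|R^C(\nabla\psi)|\le\chi\,\D\,\|\psi\|_{C^1(\overline\Omega)},\qquad
|R^M(\nabla\varphi)|\le\xi\,\D\,\|\varphi\|_{C^1(\overline\Omega)}
\]
for some nonnegative $\chi,\xi\in L^1(0,T)$. All integrals above, including the
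initial energy, are assumed finite.
\end{definition}

For a function $f$ of the density, write
\[
f(s|r)=f(s)-f(r)-f'(r)(s-r).
\]

\begin{theorem}
Assume \eqref{press}. Let $(\nu,\D)$ be a dissipative measure-valued solution,
and let $(r,U)$ solve \eqref{NS} with
\begin{equation}\label{class}
r,\nabla r,U,\nabla U\in C([0,T]\times\overline\Omega),\quad
\partial_tU\in L^2(0,T;C(\overline\Omega)),\quad r>0,\quad U|_{\partial\Omega}=0 .
\end{equation}
Put $e=\frac12s|v-U|^2+P(s|r)$ and $\E(t)=\int_\Omega\av e$. Then, for a.e.\
$\tau\in(0,T)$,
\begin{equation}\label{main}
\E(\tau)+\int_{Q_\tau}|\nabla u-\nabla U|^2+\D(\tau)\le\Lambda\,\E(0).
\end{equation}
Apart from the fixed data $\Omega,T,p,\mu,c_P$, the constant $\Lambda$ depends
only on the norms of $r$, $r^{-1}$, $U$, $\chi$, $\xi$ in the spaces above.
In particular, if $\nu_{0,x}=\delta_{(r,U)(0,x)}$ for a.e.\ $x$, then $\D=0$ and
$\nu_{t,x}=\delta_{(r,U)(t,x)}$ almost everywhere.
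\end{theorem}

This contains the main result of \cite{FGSW}, Theorem 4.1 there. That theorem
assumes in addition that $\Omega$ is smooth, $N\in\{2,3\}$, and
$\liminf_{s\to\infty}p'(s)>0$. It leaves the dependence of $\Lambda$ on the fixed
data implicit; see Remark~\ref{cP}.

\section{Earlier proofs, and what is new}

The relative energy method goes back to Dafermos \cite{Daf} and DiPerna
\cite{DiP}. For weak solutions of \eqref{NS} it was developed by Germain
\cite{Ger}, Feireisl, Novotn\'y and Sun \cite{FNS}, and Feireisl, Jin and
Novotn\'y \cite{FJN}. The proof in \cite[Sections 3--4]{FGSW} adapts that of
\cite{FJN}, and I know of no simpler one. It has five parts.
\begin{enumerate}
\item[(A)] A relative energy inequality is derived for arbitrary test pairs
$(r,U)$. It is then rearranged three times using the equations for $(r,U)$.
\item[(B)] $P(s|r)$ is bounded below, in one way on an ``essential'' range of
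densities and in another on the ``residual'' range.
\item[(C)] The pressure term is controlled by $|p(s|r)|\le C\,P(s|r)$.
\item[(D)] The viscous remainder $(s-r)(v-U)\cdot r^{-1}\Div\St(\nabla U)$ is
cut into low, intermediate and high density pieces. Each piece gets a different
estimate, based on (B).
\item[(E)] The inequalities of Poincar\'e and Gronwall close the estimate.
\end{enumerate}
Parts (B) and (C) are left to the reader in \cite{FGSW}.

Later work keeps this scheme. Wiedemann's survey \cite{Wie} follows \cite{FJN}
for the viscous term. Chaudhuri's extension to non-monotone pressures \cite{Cha}
states (B) and (C) as two lemmas and uses the same three cut-offs. The
essential/residual decomposition is still used in 2026, for instance in
\cite{ENO}. Related uniqueness theorems, for other solution classes or other
systems, are in \cite{AFN,LS,CPZ}.

\paragraph{What is new.}
Our proof is also a relative energy argument, but it has fewer parts.
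\begin{itemize}
\item \emph{Parts (B) and (D) are removed.} We prove (C) directly, and the proof
applies to $\sqrt s$ as well as to $p(s)$. After factoring
$s-r=(\sqrt s-\sqrt r)(\sqrt s+\sqrt r)$, one use of Young's inequality bounds
the viscous remainder for all $s\ge0$. Thus viscosity needs no lemma beyond the
one already needed for the Euler system.
\item \emph{Part (A) reduces to one differentiation,} formula \eqref{chain}
below. We treat $v$ as an independent variable and test mass and momentum
together. The remainder then appears in its final quadratic form, and no
inequality for arbitrary test pairs is needed.
\item \emph{The hypothesis $\liminf_{s\to\infty}p'(s)>0$ is not used.} For
example, the theorem holds for $p(s)=s^\gamma$ with any $\gamma>0$.
\end{itemize}
Beyond calculus and smooth approximation, we use only Poincar\'e's inequality
$\int_\Omega|z|^2\le C_\Omega\int_\Omega|\nabla z|^2$ on $H^1_0(\Omega)$ and
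Gronwall's lemma.

\paragraph{Sources of the ideas.}
Both devices have counterparts in kinetic theory. In the Boltzmann version of
Yau's relative entropy method \cite{Yau}, one applies $\partial_t+v\cdot\nabla$
to the logarithm of a local Maxwellian; see \cite{Gol,SR}. The fact that
Boltzmann's relative entropy dominates the squared difference of square roots,
and the accompanying factorization, are standard in hydrodynamic limits
\cite{SR}. Closely related weighted lower bounds for $P(s|r)$, for logarithmic
and power potentials, are used in \cite{CCK,CPW}.

\section{Proof}

We have $sP'-P=p$ and $P''=p'/s>0$, and $P(0):=P(0+)=0$ by l'H\^opital's rule.
So $P$ is continuous and strictly convex on $[0,\infty)$. In particular
$P(s|r)>0$ for $s\ne r$, and the tangent at $s=1$ gives
\begin{equation}\label{tangent}
P(s)\ge p(1)(s-1).
\end{equation}

\begin{lemma}
Let $0<a\le b$, and let $f\in C[0,\infty)\cap C^2(0,\infty)$ satisfy
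$f(s)=O(P(s))$ as $s\to\infty$. Then $|f(s|r)|\le C\,P(s|r)$ for all $s\ge0$ and
$r\in[a,b]$.
\end{lemma}

\begin{proof}
By Taylor's formula, the quotient $f(s|r)/P(s|r)$ extends continuously to $s=r$,
with value $f''(r)/P''(r)$. Hence it is bounded on the compact set
$[0,2b]\times[a,b]$. For $s\ge2b$, convexity gives
$P(s|r)\ge P(s|b)\ge\frac{s-b}{b}P(2b|b)\ge cs$ with $c>0$. In this range
$f(s|r)-f(s)$ and $P(s|r)-P(s)$ are $O(s)$ uniformly in $r$, so
\[
|f(s|r)|\le C_1\big(|P(s)|+s\big)\le C_2\big(P(s|r)+s\big)\le C_3\,P(s|r).\qedhere
\]
\end{proof}

From now on $a=\min r$ and $b=\max r$, and $C$ denotes constants with the
dependence allowed for $\Lambda$. By \eqref{press}, the lemma applies to $f=p$.
By \eqref{tangent}, it also applies to $f(s)=\sqrt s$, for which
$f(s|r)=-(\sqrt s-\sqrt r)^2/(2\sqrt r)$. Therefore
\begin{equation}\label{key}
|p(s|r)|+(\sqrt s-\sqrt r)^2\le C\,P(s|r)\le C\,e\qquad\text{for all }s\ge0 .
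\end{equation}

\paragraph{Step 0: routine facts.}
For $z\in C_c^\infty(\Omega;\R^N)$, integration by parts gives
\begin{equation}\label{coerc}
\int_\Omega\St(\nabla z):\nabla z
=\int_\Omega\Big(\mu|\nabla z|^2+\big(\tfrac\mu3+\eta\big)(\Div z)^2\Big)
\ge\mu\int_\Omega|\nabla z|^2,
\end{equation}
and this extends to $H^1_0$ by density. By \eqref{M3}, \eqref{tangent} and
\eqref{press}, the function $\av{s+s|v|^2+|P(s)|+p(s)}$ lies in
$L^\infty(0,T;L^1(\Omega))$. Thus $\E\in L^\infty(0,T)$. By \eqref{M4},
$\av{|v|^2}$ is integrable. These bounds make all integrals below converge
absolutely.

They also allow us to use in \eqref{M1} and \eqref{M2} test functions with only
the regularity that $U$ has in \eqref{class}. Indeed, extend such a function
constantly in time outside $[0,T]$ and mollify it in $t$. Zero boundary values are
preserved, the functions and their gradients converge uniformly, and the time
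derivatives converge in $L^2(0,T;C(\overline\Omega))$. So every term passes to the
limit.

\paragraph{Step 1: one differentiation.}
Put
\[
w=v-U,\qquad D_t=\partial_t+U\cdot\nabla,\qquad F=D_tU+\nabla P'(r).
\]
By \eqref{class}, $\int_0^T\|F\|_\infty^2\le C$. The continuity equation
$D_tr=-r\Div U$ shows that $r$ is $C^1$. Since $rP''(r)=p'(r)$, the equations for
$(r,U)$ give
\begin{equation}\label{strong}
D_tP'(r)=-p'(r)\Div U,\qquad \Div\St(\nabla U)=rF,
\end{equation}
the latter in the sense of distributions. Integrating
$D_tp(r)=-rp'(r)\Div U$ over $Q_\tau$ gives also
\begin{equation}\label{pr}
\Big[\int_\Omega p(r)\Big]_0^\tau=\int_{Q_\tau}\big(p(r)-rp'(r)\big)\Div U .
\end{equation}

Because $P(s|r)=P(s)-sP'(r)+p(r)$, we have
\begin{equation}\label{split}
e=E+s\,g+p(r),\qquad\text{where}\quad g=\tfrac12|w|^2-\tfrac12|v|^2-P'(r).
\end{equation}
The function $g$ is affine in $v$: it equals $\psi+v\cdot\varphi$ with
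$\psi=\frac12|U|^2-P'(r)$ and $\varphi=-U$. Adding \eqref{M1} and \eqref{M2} for
these test functions yields
\begin{equation}\label{test}
\Big[\int_\Omega\av{sg}\Big]_0^\tau
\le\int_{Q_\tau}\av{s(\partial_t+v\cdot\nabla)g-p(s)\Div U}
+\int_{Q_\tau}\St(\nabla u):\nabla U+C\int_0^\tau(\chi+\xi)\D .
\end{equation}
Now $\partial_t+v\cdot\nabla=D_t+w\cdot\nabla$, and this operator treats $v$ as a
constant. By the chain rule and \eqref{strong},
\begin{equation}\label{chain}
\begin{aligned}
(\partial_t+v\cdot\nabla)g
&=-w\cdot(D_t+w\cdot\nabla)U-(D_t+w\cdot\nabla)P'(r)\\
&=-w\cdot F-w\otimes w:\nabla U+p'(r)\Div U .
\end{aligned}
\end{equation}

Following \eqref{split}, add \eqref{M3}, \eqref{test} and \eqref{pr}. The
coefficients of $\Div U$ sum to
\[
sp'(r)-p(s)+p(r)-rp'(r)=-p(s|r).
\]
Put $z=u-U=\av w\in L^2(0,T;H^1_0)$. By \eqref{strong} and \eqref{coerc}, the
viscous terms, collected on the left, are
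\[
\int_{Q_\tau}\St(\nabla u):\nabla z
=\int_{Q_\tau}\big(\St(\nabla z):\nabla z-rF\cdot z\big)
\ge\mu\int_{Q_\tau}|\nabla z|^2-\int_{Q_\tau}\av{r\,w\cdot F}.
\]
Hence the essentially bounded function
$Y(\tau)=\E(\tau)+\D(\tau)+\mu\int_{Q_\tau}|\nabla z|^2$ satisfies, for a.e.\ $\tau$,
\begin{equation}\label{rel}
Y(\tau)\le\E(0)
-\int_{Q_\tau}\av{s\,w\otimes w:\nabla U+p(s|r)\Div U+(s-r)\,w\cdot F}
+C\int_0^\tau(\chi+\xi)\D .
\end{equation}

\paragraph{Step 2: one estimate.}
The first two terms in the bracket are at most $Ce$ in absolute value, by
$s|w|^2\le2e$ and \eqref{key}. For the third, let $\varepsilon>0$. Young's
inequality, the bound $(\sqrt s+\sqrt r)^2\le2(s+r)$ and \eqref{key} give
\begin{equation}\label{young}
\begin{aligned}
|(s-r)\,w\cdot F|
&\le(\sqrt s+\sqrt r)|w|\cdot|\sqrt s-\sqrt r|\,|F|\\
&\le\varepsilon(s+r)|w|^2+\frac{|F|^2}{2\varepsilon}(\sqrt s-\sqrt r)^2
\ \le\ \varepsilon b|w|^2+\Big(2\varepsilon+\frac{C|F|^2}{\varepsilon}\Big)e .
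\end{aligned}
\end{equation}
Since $\av{v-u}=0$, Poincar\'e's inequality and \eqref{M4} give
\[
\int_{Q_\tau}\av{|w|^2}=\int_{Q_\tau}|z|^2+\int_{Q_\tau}\av{|v-u|^2}\le K\,Y(\tau),
\qquad K=\max\{C_\Omega/\mu,\,c_P\}.
\]
Choose $\varepsilon=1/(2bK)$. Then \eqref{rel} becomes
\[
Y(\tau)\le\E(0)+\tfrac12Y(\tau)+\int_0^\tau k\,Y,\qquad
k=C\big(1+\|F\|_\infty^2+\chi+\xi\big)\in L^1(0,T).
\]
By Gronwall's lemma, $Y(\tau)\le2\E(0)\exp\big(2\int_0^\tau k\big)$ for a.e.\
$\tau$. This proves \eqref{main}, with
$\Lambda=2\max\{1,\mu^{-1}\}\exp\big(2\int_0^Tk\big)$.

If the initial states coincide, then $\E(0)=0$, so $\D=0$ and $\av e=0$ almost
everywhere. Since $r>0$, the nonnegative function $e$ vanishes only at
$(s,v)=(r,U)$. Hence $\nu_{t,x}=\delta_{(r,U)(t,x)}$ almost everywhere. \qed

\section{Two remarks}

Neither remark is used in the proof.

\begin{remark}[Power laws]
The proof of the lemma treats large $s$ separately, because that is where the
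growth condition in \eqref{press} enters. For $p(s)=As^\gamma$ with $A>0$ and
$\gamma\ge1$, even the lemma is unnecessary, and \eqref{key} holds with explicit
constants. Indeed, $p(s|r)=(\gamma-1)P(s|r)$. Moreover $p(y)/y$ is nondecreasing,
so for $s>0$
\[
P(s|r)=s\int_r^s\frac{p(y)-p(r)}{y^2}\,dy
\ge\frac{p(r)}r\Big(s\log\frac sr-s+r\Big)
\ge\frac{p(r)}r(\sqrt s-\sqrt r)^2 .
\]
The last step is $\log y\ge1-1/y$ with $y=\sqrt{s/r}$. At $s=0$ the two ends of
this chain are equal.
\end{remark}

\begin{remark}[The role of $c_P$]\label{cP}
The use of \eqref{M4} in Step 2 cannot be avoided, and $\Lambda$ must depend on
$c_P$. Let $\Omega\subset\R^3$ be smooth and $p(s)=s$, so that $P(s)=s\log s$.
Fix $0\ne U_0\in C_c^\infty(\Omega;\R^3)$. The data $(1,U_0)$ are smooth and
compatible with the boundary condition, so \eqref{NS} has a solution of class
\eqref{class} with these data on a short time interval (see \cite{VZ} and the
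local existence results quoted in \cite[Sections 5.1 and 6]{FGSW}). Let $(r,U)$
be this solution, and let $(\rho,V)$ be the corresponding solution for the stress
$\frac12\St$, on a common interval $[0,T]$. For $0<\theta<1$ and $t\in[0,T]$ put
\[
\nu=(1-\theta)\,\delta_{(\rho/(1-\theta),\,V)}+\theta\,\delta_{(0,\,V-V/(2\theta))},
\qquad \D(\tau)=\frac14\int_{Q_\tau}\St(\nabla V):\nabla V .
\]
Then $u=V/2$, $\av s=\av{p(s)}=\rho$, $\av{sv}=\rho V$ and
$\av{sv\otimes v}=\rho V\otimes V$. So \eqref{M1} and \eqref{M2} hold with
$R^C=R^M=0$. Next, $\av E=E(\rho,V)-\rho\log(1-\theta)$, so \eqref{M3} follows
from the mass and energy balances of $(\rho,V)$. Finally,
$\av{|v-u|^2}=\frac{1-\theta}{4\theta}|V|^2$, so \eqref{M4} holds with
$c_P=C_\Omega/(\mu\theta)$.

As $\theta\to0$ we have $\E(0)=-|\Omega|\log(1-\theta)\to0$, while $\D(\tau)>0$
does not depend on $\theta$. Thus \eqref{main} cannot hold with a constant
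independent of $c_P$.
\end{remark}

\end{document}
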